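\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\vd}{{\vec d}}

\begin{document}

\title[A Short Proof of Gopakumar--Vafa Integrality]
{A Short Proof of Gopakumar--Vafa Integrality and Finiteness
for Toric Calabi--Yau Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}
Primary 14N35; Secondary 05E05.}

\begin{abstract}
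Konishi showed that the topological vertex yields integral
Gopakumar--Vafa invariants, only finitely many of which are nonzero in
each degree. We give a short proof of this theorem for all generalized
toric graphs. The integrality is read off from an infinite product. The
finiteness follows from a condition on the poles of the free energy at
roots of unity, which is preserved by a first order evolution equation.
\end{abstract}

\maketitle

\section{Introduction}

The Gromov--Witten (GW) invariants of a toric Calabi--Yau (TCY) threefold
are computed by the topological vertex \cite{akmv,lllz,moop}. It expresses
their partition function as a sum over partitions placed on the edges of a
trivalent graph. The Gopakumar--Vafa (GV) invariants are obtained from the
logarithm of this sum by M\"obius inversion \cite{gv,bp}. They were
predicted to be integers and, in a fixed degree, to vanish for high genera.

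After the work of Peng \cite{peng} and Konishi \cite{ko1} on local toric
surfaces, Konishi \cite{ko2} proved both statements in general. In that
proof the integrality comes from congruences between multinomial
coefficients. The vanishing comes from expanding vacuum expectation values
in labeled forests, joining the forests into graphs, and applying the
analysis of their poles made in \cite{ko1}. Yu \cite{yu} extended the
theorem to open invariants. For closed symplectic six-manifolds there are
analytic proofs \cite{ip,diw}.

In this article we reprove the theorem of \cite{ko2} from standard facts on
Schur functions alone. We show that at a root of unity $\zeta$ of order $m$
the free energy has the form
\begin{equation}\label{polar}
\cF^\Gamma(\zeta\ee^{\ep};(Q_e))=\frac{S((Q_e^m))}{m^3\ep^2}+O(1),
\end{equation}
with one series $S$ for all $\zeta$. The vanishing follows in a few lines.
To obtain \eqref{polar}, we build the partition function from the constant
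$1$ by operators $\ee^{H}$, all of one type, and check that the shape
\eqref{polar} persists along the flow
$\partial_\tau F=\ee^{-F}H(\ee^F)$. This one check handles the vertices,
the framings and the gluing. No expansion in graphs and no congruences
modulo primes are needed.

Several ingredients come from earlier work. The closest in plan is
Mellit's paper \cite{me} on the Hausel--Letellier--Villegas kernels. He
adapts the admissible series of Kontsevich and Soibelman \cite{ks} and
shows that they are stable under gluing, by a sum over colored graphs, and
under the operator $\nabla$, by a five-term relation. We borrow from
\cite{me} this plan, and from \cite{bght,me} the device of recovering the
framing factor as a top coefficient. Expansions of admissible series at
roots of unity are studied in \cite{gswz}. Relations of the kind
\eqref{polar} occur for individual trees in \cite{ko1,ko2} and for link
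invariants in \cite{lpz}. Treating the power sums of $q^{\lambda+\rho}$ as
eigenvalues is an idea of \cite{ko2}, and our formula for a single vertex
is a version of that of Gupta and Longhi \cite{gl}. The link between
integrality and infinite products is well known; see \cite{llz}. What we
believe to be new is the flow argument of subsection \ref{flow}, which
takes the place of the combinatorics in \cite{ko1,ko2,me}.

Section \ref{PF} fixes the notation, section \ref{MR} states the results,
and section \ref{TCY} recalls their geometric meaning. The integrality is
proved in section \ref{PI} and the vanishing in section \ref{PV}. The
appendix verifies a classical eigenvalue formula.

\section{Partition Function}\label{PF}

The definitions in this section agree with those of \cite[section 2]{ko2}.

\subsection{Generalized Toric Graph}
Let $\Gamma$ be a finite connected graph without self-loops, drawn in the
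plane, whose vertices have valence one or three. Write $V_3$ for the set of
trivalent vertices and $E_3$ for the set of edges joining two of them. We
call $\Gamma$ a {\em generalized toric (GT) graph} when each $e\in E_3$
carries a direction and an arbitrary integer $n_e$, its {\em framing}.

By a {\em flag} we mean a trivalent vertex together with an incident edge.
The flags at $v\in V_3$ are named $v_1,v_2,v_3$ counterclockwise, starting
anywhere. The flags at the initial and the terminal vertex of $e\in E_3$
are also named $e_+$ and $e_-$.

\subsection{Notations}
For $k\in\Z\setminus\{0\}$ put
\[
[k]=q^{k/2}-q^{-k/2},\qquad t_k=[k]^2,\qquad t=t_1=q-2+q^{-1}.
\]
By induction on the degree, an element of $\Z[q,q^{-1}]$ invariant under
$q\mapsto q^{-1}$ lies in $\Z[t]$. In particular $t_k\in\Z[t]$. Rational
functions of $q^{1/2}$ are identified with their expansions in
$\Q((q^{-1/2}))$.

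For partitions and symmetric functions we follow \cite[chapter I]{mac},
except that the conjugate of $\lambda$ is written $\lambda^t$. Thus
$z_\lambda=\prod_j j^{m_j}m_j!$, where $m_j$ is the number of parts equal
to $j$. The box $\square=(i,j)$ has content $c(\square)=j-i$, and
$\kappa(\lambda)=2\sum_{\square\in\lambda}c(\square)$. We abbreviate
$[k\lambda]=\prod_{i=1}^{l(\lambda)}[k\lambda_i]$, and
$a_\lambda=\prod_{i=1}^{l(\lambda)}a_{\lambda_i}$ for commuting
$a_1,a_2,\dots$.

With $\Omega(X,Y)=\exp\sum_{k\ge1}p_k(X)p_k(Y)/k$, the skew Cauchy
identities are
\begin{equation}\label{cauchy}
\begin{split}
\sum_\lambda s_\lambda(X)s_{\lambda/\eta}(Y)&=s_\eta(X)\,\Omega(X,Y),\\
\sum_\lambda(-1)^{|\lambda|}s_\lambda(X)s_{\lambda^t/\eta}(Y)
&=(-1)^{|\eta|}s_{\eta^t}(X)\,\Omega(X,Y)^{-1}.
\end{split}
\end{equation}
The first is in \cite[I.5, example 26]{mac}. The second is its image under
$p_k(X)\mapsto-p_k(X)$.

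\subsection{Three Point Function}
Let $q^{\lambda+\rho}=(q^{\lambda_i-i+1/2})_{i\ge1}$, and write $q^\rho$
when $\lambda=\emptyset$. The {\em three point function} is
\[
C_{\lambda^1,\lambda^2,\lambda^3}
=q^{\kappa(\lambda^3)/2}s_{\lambda^2}(q^\rho)\sum_\eta
s_{\lambda^1/\eta}(q^{\lambda^{2t}+\rho})\,
s_{\lambda^{3t}/\eta}(q^{\lambda^2+\rho}).
\]
It lies in $\Z((q^{-1/2}))$, since skew Schur functions are integral
combinations of monomials and the exponents in $q^{\lambda+\rho}$ decrease
to $-\infty$.

For $k\ne0$ define
\begin{equation}\label{delta}
\delta_k(\lambda)=1+t_k\sum_{\square\in\lambda}q^{kc(\square)}
=q^{-kr}+(q^k-1)\sum_{i=1}^rq^{k(\lambda_i-i)}
\qquad(r\ge l(\lambda)).
\end{equation}
The second expression comes from summing a geometric progression in each
row. Letting $r\to\infty$, and noting that conjugation negates the
contents, we get
\begin{equation}\label{power}
p_k(q^{\lambda+\rho})=\frac{\delta_k(\lambda)}{[k]},\qquad
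p_k(q^{\lambda^t+\rho})=\frac{\delta_{-k}(\lambda)}{[k]}\qquad(k\ge1).
\end{equation}

\subsection{Partition Function and Free Energy}
A family of partitions $\vec\lambda=(\lambda_e)_{e\in E_3}$ gives a
partition on each flag: $\lambda_e$ on $e_+$, $\lambda_e^t$ on $e_-$, and
$\emptyset$ on the remaining flags. Let $\vec\lambda_v$ be the triple on
$v_1,v_2,v_3$. Take a variable $Q_e$ for each $e\in E_3$.

\begin{definition}
The {\em partition function} and the {\em free energy} of $\Gamma$ are
\[
\cZ^\Gamma=\sum_{\vec\lambda}\prod_{e\in E_3}
(-1)^{(n_e+1)|\lambda_e|}q^{n_e\kappa(\lambda_e)/2}Q_e^{|\lambda_e|}
\prod_{v\in V_3}C_{\vec\lambda_v},
\qquad \cF^\Gamma=\log\cZ^\Gamma .
\]
\end{definition}

A {\em degree} is a nonzero vector $\vd\in\Z_{\ge0}^{E_3}$, and
$|\vd|=\sum_e d_e$. The coefficients of $Q^\vd=\prod_eQ_e^{d_e}$ are written
$\cZ^\Gamma_\vd(q)$ and $\cF^\Gamma_\vd(q)$. By the cyclic symmetry of $C$
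they do not depend on the choice of the flags $v_1$, but we shall not need
this.

\section{Main Results}\label{MR}

Let $\Gamma$ be any GT graph and $\vd$ any degree.

\begin{definition}
With $\mu$ the M\"obius function, put
\[
G^\Gamma_\vd(q)=\sum_{k\mid\gcd(\vd)}\frac{\mu(k)}{k}\,
\cF^\Gamma_{\vd/k}(q^k).
\]
\end{definition}

\begin{prop}\label{int}
$G^\Gamma_\vd(q)\in\Z((q^{-1/2}))$.
\end{prop}

\begin{prop}\label{poly}
$t\cdot G^\Gamma_\vd(q)\in\Q[t]$.
\end{prop}

By proposition \ref{poly}, $t\cdot G^\Gamma_\vd$ is a Laurent polynomial in
$q$ invariant under $q\mapsto q^{-1}$. By proposition \ref{int}, its
coefficients are integers. This gives the main theorem of \cite{ko2}.

\begin{cor}\label{main}
$t\cdot G^\Gamma_\vd(q)\in\Z[t]$.
\end{cor}

Write $G^\Gamma_\vd=\sum_{g\ge0}n^g_\vd(\Gamma)(-t)^{g-1}$. The
$n^g_\vd(\Gamma)$ are integers, they vanish for large $g$, and M\"obius
inversion gives
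\begin{equation}\label{inv}
\cF^\Gamma_\vd(q)=\sum_{k\mid\gcd(\vd)}\frac1k\,G^\Gamma_{\vd/k}(q^k).
\end{equation}

\begin{example}
Suppose that $E_3$ is a single edge with framing $3$. Then
\[
\cF^\Gamma_1=\frac1t,\qquad
\cF^\Gamma_2=\frac{q^3+q^{-3}}{t\,t_2}-\frac1{2t^2}.
\]
We have $\cF^\Gamma_1(\ee^\ep)=\ep^{-2}+O(1)$ and
$\cF^\Gamma_2(-\ee^\ep)=\ep^{-2}/8+O(1)$, as in \eqref{polar}. The pole at
$q=-1$ cancels in $G^\Gamma_2=\cF^\Gamma_2-1/(2t_2)=(t+2)/t$.
\end{example}

\section{Toric Calabi--Yau Threefolds and GV Invariants}\label{TCY}

Nothing in this section is used in the proofs. Let $X$ be a TCY threefold
as in \cite[section 4]{ko2}. Its toric graph $\Gamma$ is a disjoint union of
GT graphs, and $\cF^\Gamma$ is the sum of their free energies. Each
$e\in E_3$ corresponds to a torus invariant rational curve $C_e$. The
topological vertex formula \cite{akmv,lllz,moop} for the GW invariants
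$N^g_\beta(X)$ reads
\[
\sum_{g\ge0}N^g_\beta(X)\,g_s^{2g-2}
=\sum_{\vd:\ \sum d_e[C_e]=\beta}\cF^\Gamma_\vd(\ee^{\sqrt{-1}g_s}).
\]
As in \cite{ko2}, the sum on the right is understood to be finite; this is
automatic if $X$ is quasi-projective. The GV invariants are defined by
equating the left side with
\[
\sum_{g\ge0}\sum_{k\mid\beta}\frac{n^g_{\beta/k}(X)}{k}
\Big(2\sin\frac{kg_s}{2}\Big)^{2g-2}.
\]
Since $-t_k=(2\sin(kg_s/2))^2$, formula \eqref{inv} shows that
$n^g_\beta(X)$ is the sum of the $n^g_\vd(\Gamma)$ over the degrees of class
$\beta$. So it is an integer, and it is zero for large $g$.

\section{Proof of Proposition \ref{int}}\label{PI}

Formula \eqref{inv}, which uses only the definition of $G^\Gamma_\vd$, says
that
\[
\cZ^\Gamma=\prod_\vd\Pi_\vd,\qquad
\Pi_\vd=\exp\sum_{k\ge1}\frac1kG^\Gamma_\vd(q^k)Q^{k\vd}
=1+G^\Gamma_\vd\,Q^\vd+\cdots .
\]
If $G^\Gamma_\vd=\sum_ia_iq^i$ lies in $\Z((q^{-1/2}))$, then so do the
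coefficients of $\Pi_\vd=\prod_i(1-q^iQ^\vd)^{-a_i}$. Now
$\cZ^\Gamma_\vd-G^\Gamma_\vd$ is the coefficient of $Q^\vd$ in the product
of the $\Pi_{\vd'}$ with $|\vd'|<|\vd|$. Since
$\cZ^\Gamma_\vd\in\Z((q^{-1/2}))$, the proposition follows by induction on
$|\vd|$. \qed

\section{Proof of Proposition \ref{poly}}\label{PV}

We introduce a class of operators $\bE(P)$ (subsection \ref{ops}) and show
that they preserve the shape \eqref{polar} (subsection \ref{flow}). We then
write the partition function in terms of them (subsection \ref{opform}) and
conclude (subsection \ref{end}).

Throughout, $\zeta$ is an arbitrary root of unity and $m\ge1$ is its order.
The symbol $O(\ep^r)$ refers to the substitution $q=\zeta\ee^\ep$,
$\ep\to0$. Note that
\begin{equation}\label{tk}
t_{mk}=m^2k^2\ep^2+O(\ep^4),\qquad 1/t_k=O(1)\quad\text{if }m\nmid k.
\end{equation}

\subsection{Operators}\label{ops}
In the ring of symmetric functions put
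\[
x_j=[j]\,p_j,\qquad
y_j=j\,t_j\frac{\partial}{\partial x_j}=j\,[j]\frac{\partial}{\partial p_j}
\qquad(j\ge1).
\]
For $k\neq0$ define, summing over pairs of partitions of equal weight (the
empty pair included),
\[
D_k=\sum_{|\alpha|=|\beta|}b^k_{\alpha,\beta}(q)\,x_\alpha y_\beta,\qquad
b^k_{\alpha,\beta}(q)=\frac{[k\alpha][k\beta]}{z_\alpha z_\beta[\alpha][\beta]}.
\]
This is the bosonic form of the operator $[k]\,\mathcal E_0(k)$ of
\cite{op,ko2}. The next lemma is classical; a proof is in the appendix.

\begin{lemma}\label{eigen}
$D_ks_\lambda=\delta_k(\lambda)s_\lambda$.
\end{lemma}

\begin{lemma}\label{coef}
We have $b^k_{\alpha,\beta}\in\Q[t]$ and
$b^{mk}_{m\alpha,m\beta}=b^k_{\alpha,\beta}(1)+O(\ep^2)$. If some part of
$\alpha$ or $\beta$ is not divisible by $m$, then
$b^{mk}_{\alpha,\beta}=O(\ep^2)$.
\end{lemma}

\begin{proof}
Let $j$ run over the $l=l(\alpha)+l(\beta)$ parts of $\alpha$ and $\beta$.
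Then
\[
b^k_{\alpha,\beta}=\frac{q^{(1-k)|\alpha|}}{z_\alpha z_\beta}
\prod_j\frac{q^{kj}-1}{q^j-1}
\]
is a Laurent polynomial in $q$. By its definition it is invariant under
$q\mapsto q^{-1}$. So it is a polynomial in $t$, with constant term
$b^k_{\alpha,\beta}(1)=k^l/(z_\alpha z_\beta)$. Hence
$b^{mk}_{m\alpha,m\beta}(q)=m^{-l}b^{mk}_{\alpha,\beta}(q^m)$ is a
polynomial in $t_m=O(\ep^2)$ with the same constant term.

If one part is not divisible by $m$, then at least two are not, because
$|\alpha|=|\beta|$. Each such part $j$ contributes to
$b^{mk}_{\alpha,\beta}$ a factor $(q^{mkj}-1)/(q^j-1)=O(\ep)$.
\end{proof}

Take one copy $x^f_j,y^f_j,D^f_k,s^f_\lambda$ of these objects for each flag
$f$, and two more variables $u,\tau$. Put
\[
K=\Q[t,\,t_1^{-1},t_2^{-1},\dots],\qquad
A=K[\tau,Q_e,x^f_j][[u]],\qquad A_0=\Q[\tau,Q_e,x^f_j][[u]].
\]
Let $\psi_m$ be the substitution
\[
x^f_j\mapsto x^f_{mj},\qquad Q_e\mapsto Q_e^m,\qquad u\mapsto u^m,
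\]
which leaves $q$ and $\tau$ fixed.

Sequences $P=(P_k)_{k\ge1}$ of operators on $A$ form a $\Q$-algebra under
termwise sum and composition. Let $\cW$ be the unital subalgebra generated
by
\[
u=(u^k),\quad Q_e=(Q_e^k),\quad x^f=(x^f_k),\quad y^f=(y^f_k),\quad
D^f_\pm=(D^f_{\pm k}).
\]
For $P\in\cW$ define the following operators on $A$:
\[
H_P=\sum_{k\ge1}\frac{u^kP_k}{k\,t_k},\qquad \bE(P)=\exp H_P .
\]
Both converge $u$-adically.

\subsection{Admissible Series}\label{flow}
Estimates for elements of $A$ are meant for the coefficient of each
monomial in $u,\tau,Q_e,x^f_j$. An operator is said to be $O(\ep^r)$ if it
sends every element which is $O(1)$ to one which is $O(\ep^r)$.

\begin{definition}
A series $F\in uA$ is {\em admissible} if there is $S\in uA_0$ such that,
at every root of unity,
\[
F=\frac{\psi_mS}{m^3\ep^2}+O(1).
\]
\end{definition}

Admissibility is preserved by sums, by $\int_0^\tau d\tau$, by setting
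$\tau=1$, and by setting all $x^f_j=0$. It is also preserved by $u$-adic
limits, since the case $\zeta=1$ determines each coefficient of $S$ from
the same coefficient of $F$.

\begin{lemma}\label{key}
If $F$ is admissible and $P\in\cW$, then $\ee^{-F}H_P(\ee^F)$ is
admissible.
\end{lemma}

\begin{proof}
Write $\widetilde P_k=\ee^{-F}\circ P_k\circ\ee^F$. We claim that there are
$h_k\in A_0$, independent of $\zeta$, such that as operators
\begin{equation}\label{claim}
\widetilde P_k=O(1),\qquad
\widetilde P_{mk}=\psi_m(h_k)+O(\ep^2)\qquad(k\ge1).
\end{equation}
This property passes to $\Q$-linear combinations and to products, so it is
enough to check it for the generators. For $u$, $Q_e$ and $x^f$ take
$h_k=P_k$. In the other two cases we drop the index $f$.

For $y$ we have $\widetilde y_j=j\,t_j(\partial/\partial x_j+\partial F/\partial x_j)$.
If $m\nmid j$, then $\psi_mS$ does not contain $x_j$, so
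$\widetilde y_j=O(1)$. If $j=mk$, then \eqref{tk} gives
\[
\widetilde y_{mk}=\big(m^3k^3\ep^2+O(\ep^4)\big)
\Big(\frac{\psi_m(\partial S/\partial x_k)}{m^3\ep^2}+O(1)\Big)
=\psi_m(\sigma_k)+O(\ep^2),
\]
where $\sigma_k=k^3\,\partial S/\partial x_k$.

For $D_\pm$ we have
$\widetilde D_{\pm k}=\sum b^{\pm k}_{\alpha,\beta}\,x_\alpha\widetilde y_\beta$.
On a given element of $A$, this sum is finite modulo any power of $u$. By
lemma \ref{coef} and the previous case, it is $O(1)$, and
\begin{align*}
\widetilde D_{\pm mk}
&=\sum_{|\alpha|=|\beta|}b^{\pm k}_{\alpha,\beta}(1)\,
x_{m\alpha}\widetilde y_{m\beta}+O(\ep^2)\\
&=\psi_m\Big(\sum_{|\alpha|=|\beta|}b^{\pm k}_{\alpha,\beta}(1)\,
x_\alpha\sigma_\beta\Big)+O(\ep^2).
\end{align*}
The last sum converges in $A_0$ because $\sigma_j\in uA_0$ and
$\sigma_j\to0$. This proves \eqref{claim}.

In the sum below, the terms with $m\nmid k$ are $O(1)$. Applying
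\eqref{tk} and \eqref{claim} to the others, we obtain
\[
\ee^{-F}H_P(\ee^F)=\sum_{k\ge1}\frac{u^k\widetilde P_k(1)}{k\,t_k}
=\frac1{m^3\ep^2}\,\psi_m\Big(\sum_{k\ge1}\frac{u^kh_k}{k^3}\Big)+O(1).
\qedhere
\]
\end{proof}

\begin{prop}\label{stable}
Let $P\in\cW$. If $F$ is admissible and independent of $\tau$, then so is
$\log\big(\bE(P)\ee^F\big)$.
\end{prop}

\begin{proof}
Differentiation in $\tau$ shows that
$F(\tau)=\log\big(\exp(\tau H_P)\ee^F\big)$ is a fixed point of the map
\[
\Theta:uA\to uA,\qquad
\Theta(g)=F+\int_0^\tau\ee^{-g}H_P(\ee^g)\,d\tau .
\]
Since $H_P$ is divisible by $u$, a congruence $g\equiv g'\bmod u^n$ implies
$\Theta(g)\equiv\Theta(g')\bmod u^{n+1}$. Hence
$F(\tau)=\lim_n\Theta^n(0)$. Every $\Theta^n(0)$ is admissible by lemma
\ref{key}, so $F(\tau)$ is admissible. Set $\tau=1$.
\end{proof}

\subsection{Partition Function}\label{opform}
Put
\[
\theta(\lambda)=(-1)^{|\lambda|}q^{\kappa(\lambda)/2}
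=\prod_{\square\in\lambda}(-q^{c(\square)}),\qquad
C'_{\lambda^1,\lambda^2,\lambda^3}
=\theta(\lambda^3)^{-1}C_{\lambda^1,\lambda^2,\lambda^3}.
\]
As $\theta(\lambda^t)=\theta(\lambda)^{-1}$, the factors $\theta(\lambda^3)$
can be absorbed in the framings. So there are integers $N_e$ such that
\begin{equation}\label{Z}
\cZ^\Gamma=\sum_{\vec\lambda}\prod_{e\in E_3}
(-Q_e)^{|\lambda_e|}\theta(\lambda_e)^{N_e}
\prod_{v\in V_3}C'_{\vec\lambda_v}.
\end{equation}
We use the following operators for a vertex, a unit of framing, and an
edge:
\begin{gather*}
\mathbf V_v=\bE\big(x^{v_1}D^{v_2}_--x^{v_3}D^{v_2}_+-u\,x^{v_1}x^{v_3}\big)
\,\bE(x^{v_2}),\\
\mathbf T^f_\pm=\bE(1-D^f_\pm),\qquad
\mathbf G_e=\bE(-Q_e\,y^{e_+}y^{e_-}).
\end{gather*}
To compute with Schur functions we temporarily adjoin $q^{1/2}$ to $K$.

\begin{lemma}\label{blocks}
\begin{enumerate}
\item[(i)]
$\displaystyle\mathbf V_v(1)=\sum_{\lambda^1,\lambda^2,\lambda^3}
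u^{|\lambda^1|+|\lambda^2|+|\lambda^3|}\,C'_{\lambda^1,\lambda^2,\lambda^3}\,
s^{v_1}_{\lambda^1}s^{v_2}_{\lambda^2}s^{v_3}_{\lambda^3}$.
\item[(ii)]
$\mathbf T^f_\pm s^f_\lambda
=\prod_{\square\in\lambda}(1-uq^{\pm c(\square)})\cdot s^f_\lambda$.
\item[(iii)]
$\mathbf G_e(s^{e_+}_\lambda s^{e_-}_\nu)\big|_{x=0}$ equals
$(-uQ_e)^{|\lambda|}$ if $\nu=\lambda^t$, and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $X_i$ be the alphabet with $p_k(X_i)=u^kx^{v_i}_k/[k]$, so that
$s_\lambda(X_i)=u^{|\lambda|}s^{v_i}_\lambda$. By \eqref{power} and
\eqref{cauchy},
\[
\bE(x^{v_2})(1)=\Omega(X_2,q^\rho)
=\sum_\lambda s_\lambda(q^\rho)s_\lambda(X_2).
\]
By lemma \ref{eigen} and \eqref{power}, the other factor of $\mathbf V_v$
multiplies the term indexed by $\lambda$ by
\[
\frac{\Omega(X_1,q^{\lambda^t+\rho})}
{\Omega(X_3,q^{\lambda+\rho})\,\Omega(X_1,X_3)}
=\sum_\eta s_\eta(X_1)\,\Omega(X_1,q^{\lambda^t+\rho})\cdot
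\frac{(-1)^{|\eta|}s_{\eta^t}(X_3)}{\Omega(X_3,q^{\lambda+\rho})}.
\]
By \eqref{cauchy} this equals
\[
\sum_{\lambda^1,\lambda^3,\eta}(-1)^{|\lambda^3|}
s_{\lambda^1/\eta}(q^{\lambda^t+\rho})\,
s_{\lambda^{3t}/\eta}(q^{\lambda+\rho})\,
s_{\lambda^1}(X_1)s_{\lambda^3}(X_3),
\]
which gives (i) with $\lambda^2=\lambda$.

(ii) By lemma \ref{eigen}, the eigenvalue is
$\exp\big(-\sum_{\square\in\lambda}\sum_ku^kq^{\pm kc(\square)}/k\big)$.

(iii) Let $g^\perp$ be the adjoint of multiplication by $g$ for the scalar
product in which the $s_\lambda$ are orthonormal. Then
$p_k^\perp=k\,\partial/\partial p_k$ \cite[I.5, example 3]{mac}, so
$y_k=[k]p_k^\perp$. The second identity of \eqref{cauchy} with
$\eta=\emptyset$ gives
\[
\mathbf G_e=\sum_\alpha(-uQ_e)^{|\alpha|}
(s^{e_+}_\alpha)^\perp(s^{e_-}_{\alpha^t})^\perp .
\]
Finally, the constant term of $s_\alpha^\perp s_\lambda$ is
$\langle s_\alpha,s_\lambda\rangle$.
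\end{proof}

Let $\pm$ on an edge $e$ denote the sign of $N_e$ (either sign if $N_e=0$),
and define
\[
\widehat\cZ=\Big(\prod_{e\in E_3}\mathbf G_e\,(\mathbf T^{e_+}_\pm)^{|N_e|}
\prod_{v\in V_3}\mathbf V_v\Big)(1)\,\Big|_{x=0}.
\]
Starting from $F=0$ and applying proposition \ref{stable} to each factor
$\bE(P)$ in turn, we see that $\log\widehat\cZ$ is admissible.

On the other hand, distinct vertices involve disjoint sets of flags, and so
do distinct edges. On a flag whose edge is not in $E_3$, setting $x=0$
selects the empty partition. So lemma \ref{blocks} gives
\begin{equation}\label{Zhat}
\widehat\cZ=\sum_{\vec\lambda}\prod_{e\in E_3}
\Big((-u^3Q_e)^{|\lambda_e|}
\prod_{\square\in\lambda_e}(1-uq^{\pm c(\square)})^{|N_e|}\Big)
\prod_{v\in V_3}C'_{\vec\lambda_v}.
\end{equation}

\subsection{Free Energy}\label{end}

\begin{prop}\label{free}
Every $\cF^\Gamma_\vd$ lies in $K$. There is a power series $S$ in the
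$Q_e$, with rational coefficients and no constant term, such that at every
root of unity
\[
\cF^\Gamma=\frac{\psi_mS}{m^3\ep^2}+O(1).
\]
\end{prop}

\begin{proof}
Let $M(\vd)=\sum_e(3+|N_e|)d_e$. By \eqref{Z} and \eqref{Zhat}, the
coefficient of $Q^\vd$ in $\widehat\cZ$ is $u^{M(\vd)}\cZ^\Gamma_\vd$ plus
lower powers of $u$. Since $M$ is additive, the coefficient of $Q^\vd$ in
$\log\widehat\cZ$ is $u^{M(\vd)}\cF^\Gamma_\vd$ plus lower powers of $u$.
Thus $\cF^\Gamma$ is the image of the admissible series $\log\widehat\cZ$
under the linear map which sends $u^aQ^\vd$ to $Q^\vd$ if $a=M(\vd)$, and to
$0$ otherwise. This map commutes with every $\psi_m$.
\end{proof}

Now we prove proposition \ref{poly}. Put $L_k=\operatorname{lcm}(k,m)$. We
have $q^k=\zeta^k\ee^{k\ep}$, and $\zeta^k$ has order $L_k/k$. So
proposition \ref{free} gives
\[
\sum_\vd G^\Gamma_\vd(q)Q^\vd
=\sum_{k\ge1}\frac{\mu(k)}k\,\psi_k\cF^\Gamma(q^k)
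=\frac1{\ep^2}\sum_{k\ge1}\mu(k)\frac{\psi_{L_k}S}{L_k^3}+O(1),
\]
where only finitely many $k$ contribute in each degree.

If $m>1$, choose a prime $p$ dividing $m$. The squarefree integers fall
into pairs $\{k,pk\}$ with $p\nmid k$. In each pair $L_{pk}=L_k$ and
$\mu(pk)=-\mu(k)$. So the last sum is zero, and $G^\Gamma_\vd$ is regular at
$\zeta$. If $m=1$, the formula shows that $t\cdot G^\Gamma_\vd$ is regular
at $q=1$.

The ring $K$ is stable under $q\mapsto q^k$, so $G^\Gamma_\vd\in K$. Hence
$t\cdot G^\Gamma_\vd$ lies in $\Q(t)$, and its poles in
$q\in\mathbb C^\times$ can only be roots of unity. We have just excluded
these. As $t=q-2+q^{-1}$ takes every complex value, $t\cdot G^\Gamma_\vd$
is a polynomial in $t$. \qed

\appendix
\section{Proof of Lemma \ref{eigen}}

This is the usual residue computation for the first Macdonald operator
(cf.\ \cite[chapter VI]{mac}, \cite{bght}). Put $w=q^k$. By definition,
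$D_k$ is the constant term in $z$ of
\[
\exp\Big(\sum_{j\ge1}\frac{[kj]}jp_jz^j\Big)
\exp\Big(\sum_{j\ge1}[kj]z^{-j}\frac\partial{\partial p_j}\Big).
\]
It preserves the degree, so it suffices to compare the two sides of the
lemma after specializing to $r\ge|\lambda|$ variables $\xi_1,\dots,\xi_r$.
Replacing $z$ by $q^{-k/2}z$, we find that $D_ks_\lambda$ is the residue at
$z=0$ of
\[
\prod_{i=1}^r\frac{1-\xi_iz/w}{1-\xi_iz}\cdot
s_\lambda\big|_{p_j\mapsto p_j+(w^j-1)z^{-j}}\,\frac{dz}z .
\]
The residue at infinity is $-w^{-r}s_\lambda$. Let $T_i$ be the
substitution $\xi_i\mapsto w\xi_i$, and let
$\Delta=\prod_{i<j}(\xi_i-\xi_j)$. At $z=1/\xi_i$ the shift of the $p_j$ is
$T_i$, so the residue there is
\[
-(w-1)w^{-r}\prod_{j\ne i}\frac{w\xi_i-\xi_j}{\xi_i-\xi_j}\cdot T_is_\lambda
=-(w-1)w^{-r}\,\frac{T_i(\Delta s_\lambda)}\Delta .
\]
Every monomial of $\Delta s_\lambda=\det(\xi_i^{\lambda_j+r-j})$ is an
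eigenvector of $\sum_iT_i$ with eigenvalue $\sum_jw^{\lambda_j+r-j}$. Since
the residues add up to zero, \eqref{delta} gives
\[
D_ks_\lambda=\Big(w^{-r}+(w-1)\sum_{j=1}^rw^{\lambda_j-j}\Big)s_\lambda
=\delta_k(\lambda)s_\lambda .
\]
This proves the lemma. \qed

\end{document}
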